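\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}

\begin{document}

\title{An elementary proof of the Montiel--Urbano bounds for compact
surfaces of the complex projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The Willmore functional $\int_\Sigma|H|^2dA$ of a compact surface immersed in
$\R^n$ controls its self-intersections. Li and Yau [LY] proved that it is at
least $4\pi\mu$, where $\mu$ is the maximum multiplicity of the immersion, that
is, the largest number of preimages of a point. The same bound follows from the
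monotonicity formula of Simon [S].

For an immersion $\phi:\Sigma\rightarrow\CP^2$ into the complex projective plane
of holomorphic sectional curvature $4$, Montiel and Urbano [MU] introduced the
conformally invariant functional
\[
W^-(\phi)=\int_\Sigma\left(|H|^2+2\right)dA .
\]
Their main result (Theorems 2 and 3 in the arXiv version of [MU]) is the
following.

\begin{quote}
{\em For a compact connected surface immersed in $\CP^2$ with maximum
multiplicity $\mu$:
\begin{description}
\item[i)] $W^-\geq2\pi\mu$, with equality exactly for the complex projective
lines.
\item[ii)] If the surface is Lagrangian, $W^-\geq4\pi\mu$, with equality exactly
for the totally geodesic real projective planes and the Whitney spheres.
\end{description}}
\end{quote}

The second bound is used, for surfaces of higher genus, in the recent work of
Wang, Xie and Zhao [WXZ], which shows that the Clifford torus minimizes $W^-$
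among Lagrangian tori.

The only earlier proof of these two results that we know is the original one. It
estimates the Laplacian of a logarithmic test function. For the equality in ii),
it then builds an auxiliary vector field, computes the second fundamental form,
and deduces from the Gauss equation that the surface is twistor holomorphic. It
ends by invoking the classification of twistor holomorphic Lagrangian surfaces
due to Castro and Urbano [CU]. A similar result for Lagrangian spheres in a
product of two spheres was proved in [CTU], from the Li--Yau inequality and a
classification of minimal surfaces by Hoffman and Osserman.

In this paper we give a short proof of i) and ii) which uses none of these
results and no twistor theory. In section 2 we obtain one exact integral formula.
Both bounds, and the equality in i), follow from it and from the eigenvalues of a
$2\times2$ Gram matrix. The main simplification is in section 3, where the
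equality in ii) is integrated directly. For a suitable lift to $\C^3$ the
variables separate, and what remains is the pair of linear equations
\[
\omega''=-\omega,\qquad\gamma''=\gamma ,
\]
whose solutions give the Whitney spheres. The theorems are stated and deduced in
section 4.

Several ingredients are borrowed. The test function, the completion of the square
and the resulting condition on $H$ come from [MU] and follow the pattern of [S].
The idea of exploiting the closedness of the form $\langle H,J\,\cdot\,\rangle$
in the equality case also comes from [MU]. Lemma 1 is a variant of the classical
relation between $H$ and the Lagrangian angle ([HL], [CLU]), and Lagrangian
immersions with separated variables are constructed in [CLU]. We prove what we
need of all this.

Finally, Montiel and Urbano point out that their results extend to $\CP^N$.
Remark 1 shows that the present proof does too.

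\section{An integral formula in the complex projective plane}

Let $(z,w)=\sum z_j\bar w_j$ be the Hermitian product of $\C^3$. For $|z|=1$ we
identify $T_{[z]}\CP^2$ with $z^\perp$. Then the metric is
$\langle\,,\rangle=\Re(\,,)$, the complex structure $J$ is multiplication by $i$,
and the unit speed geodesics are the curves $[z\cos r+v\sin r]$ with
$v\in z^\perp$, $|v|=1$.

Throughout, $\phi:\Sigma\rightarrow\CP^2$ is an immersion of a compact connected
surface without boundary, orientable or not. We write $\sigma$ for its second
fundamental form, $H=\frac12\,{\rm trace}\,\sigma$ for its mean curvature vector,
and $\{e_1,e_2\}$ for an orthonormal tangent frame. The K\"ahler function
$C=\langle Je_1,e_2\rangle$ is defined up to sign and satisfies $|C|\leq1$. The
immersion is {\em Lagrangian} if $C=0$.

Fix a unit vector $a\in\C^3$ and put
\[
s([z])=1-|(z,a)|^2\quad(|z|=1),\qquad u=\tfrac12\log s,\qquad X=\bar\nabla u .
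\]
Thus $s$ is the squared sine of the distance to $[a]$, and $u$ and $X$ are smooth
away from $[a]$. At a point $[z]\neq[a]$, let $n\in z^\perp$ be the unit vector
defined by
\[
a=(a,z)z+\sqrt s\,n .
\]
The complex line $\C n$ is tangent to the projective line through $[z]$ and $[a]$.
On the connected surface $\Sigma^*=\Sigma-\phi^{-1}([a])$ we consider the normal
component $X^\perp$ of $X$ and the function
\[
\tau=|(e_1,n)|^2+|(e_2,n)|^2 .
\]

\begin{proposition}
We have $|\tau-1|\leq|C|$. If $[a]$ has exactly $m$ preimages, then
\begin{equation}\label{main}
\int_{\Sigma^*}\left(|H|^2+2\tau\right)dA
=4\pi m+\int_{\Sigma^*}|H+2X^\perp|^2\,dA .
\end{equation}
\end{proposition}

{\em Proof:\/}
Let $E$ be the $2\times2$ matrix with columns $e_1,e_2$, written in a unitary
basis of $z^\perp$. Then $\tau=(EE^*n,n)$. The matrix $EE^*$ has the same
eigenvalues as the Gram matrix
$E^*E=\left(\begin{smallmatrix}1&iC\\-iC&1\end{smallmatrix}\right)$, namely
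$1\pm C$. This proves the first assertion.

Along the geodesic $[z\cos r+v\sin r]$, the function $s$ takes the values
\[
1-\left|(z,a)\cos r+\sqrt{s([z])}\,(v,n)\sin r\right|^2 .
\]
Differentiating at $r=0$, we find
\[
s'=-2\sqrt s\,\langle v,(z,a)n\rangle,\qquad s''=2(1-s)-2s\,|(v,n)|^2 .
\]
The first formula gives $X=-(z,a)n/\sqrt s$, so that $|X|^2=(1-s)/s$. Since
$u''=s''/(2s)-2(u')^2$, the second gives
\[
(\bar\nabla^2u)(v,v)=|X|^2-2\langle X,v\rangle^2-|(v,n)|^2 .
\]
Summing over $v=e_1,e_2$, we see that the Laplacian of $u$ on $\Sigma^*$ is
$\Delta u=2|X^\perp|^2-\tau+2\langle H,X^\perp\rangle$. Equivalently,
\begin{equation}\label{pointwise}
|H+2X^\perp|^2=|H|^2+2\tau+2\Delta u .
\end{equation}
In geodesic polar coordinates of $\Sigma$ around a preimage of $[a]$, with radius
$\rho$, Taylor's formula gives $s=\rho^2+O(\rho^3)$ and
$\partial_\rho s=2\rho+O(\rho^2)$. Hence $\partial_\rho u=1/\rho+O(1)$. By the
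divergence theorem, the integral of $\Delta u$ outside the $m$ discs
$\{\rho<\varepsilon\}$ tends to $-2\pi m$ as $\varepsilon\rightarrow0$.
Integrating (\ref{pointwise}) we obtain (\ref{main}).\hfill q.e.d.

\section{Case of Lagrangian surfaces}

In this section $\phi$ is Lagrangian, and we solve the equation $H+2X^\perp=0$.
We may take $a=(0,0,1)$. Locally on $\Sigma^*$ we can write
\[
\phi=[Z],\qquad Z=\omega+\gamma a,\qquad
\omega\in a^\perp=\C^2,\quad|\omega|=1,\quad\gamma\in\C .
\]
Such a lift $Z$ is unique up to a factor $e^{i\chi}$, with $\chi$ a real
function, and $s=1/|Z|^2=1/(1+|\gamma|^2)$. Since $\phi$ is Lagrangian, the form
$\Im(dZ,Z)/|Z|^2$ is closed. So we can always choose the lift to be
{\em horizontal}, which means that this form vanishes.

\begin{lemma}
Let $Z$ be any lift as above, let $\{v_1,v_2\}$ be a local tangent frame, and put
$D=\det(Z,dZ(v_1),dZ(v_2))$. Then $D\neq0$ and, as one-forms on $\Sigma^*$,
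\begin{equation}\label{angle}
2\langle H+2X^\perp,J\,\cdot\,\rangle
=\Im\left(\frac{dD}{D}+\frac{(dZ,Z)}{|Z|^2}-4(d\omega,\omega)\right).
\end{equation}
\end{lemma}

{\em Proof:\/}
A change of frame multiplies $D$ by a real function. Replacing $Z$ by
$e^{i\chi}Z$ adds $(3+1-4)\,d\chi=0$ to the right hand side. So we may assume
that $v_j=e_j$ and that $Z$ is horizontal. Let $z=Z/|Z|$. The matrix $U$ with
columns $z,dz(e_1),dz(e_2)$ is unitary, and $D=|Z|^3\det U\neq0$. As the form
$\langle\sigma(\cdot,\cdot),J\,\cdot\,\rangle$ of a Lagrangian surface is totally
symmetric,
\[
\Im\frac{dD(v)}{D}=\Im\,{\rm trace}\left(U^{-1}dU(v)\right)
=\sum_{j=1}^2\langle\sigma(v,e_j),Je_j\rangle=2\langle H,Jv\rangle .
\]
Moreover $u=\log|w|$, where $w=\omega/|Z|$ is the component of $z$ in $a^\perp$,
and the normal vector $Jv$ is represented by $i\,dz(v)$. Hence
\[
\langle X^\perp,Jv\rangle=\frac{\Re(i\,dw(v),w)}{|w|^2}=-\Im(d\omega(v),\omega).
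\]
These two formulae give (\ref{angle}).\hfill q.e.d.

\medskip

Formula (\ref{angle}) suggests using lifts with $(d\omega,\omega)=0$. For these,
$(dZ,Z)=\bar\gamma\,d\gamma$, and projecting $dZ/|Z|$ onto $Z^\perp$ we get
\begin{equation}\label{metric}
(d\phi(v_1),d\phi(v_2))
=s\,(d\omega(v_1),d\omega(v_2))+s^2\,d\gamma(v_1)\,\overline{d\gamma(v_2)} .
\end{equation}
In particular, any two curves $\omega(\theta)\in\Sp^3\subset a^\perp$ and
$\gamma(t)\in\C$ with
\begin{equation}\label{curves}
(\omega',\omega)=0,\qquad|\omega'|=1,\qquad|\gamma'|^2=1+|\gamma|^2
\end{equation}
define a Lagrangian immersion $[\omega(\theta)+\gamma(t)a]$. Differentiating
(\ref{curves}), and using that $\{\omega,\omega'\}$ is a unitary basis of
$a^\perp$, we obtain real functions $k(\theta)$ and $l(t)$ such that
\[
\omega''+\omega=ik\,\omega',\qquad\gamma''-\gamma=il\,\gamma' .
\]
Here $D=\pm\gamma'\det(\omega,\omega')$ and
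$(dZ,Z)/|Z|^2=(\bar\gamma/\bar\gamma')\,dt$. So the right hand side of
(\ref{angle}) is
\[
k\,d\theta+\Im\frac{\gamma''-\gamma}{\gamma'}\,dt=k\,d\theta+l\,dt .
\]
Since $J$ maps the tangent plane onto the normal plane, such an immersion
satisfies
\begin{equation}\label{ode}
H+2X^\perp=0\qquad\mbox{if and only if}\qquad
\omega''=-\omega,\quad\gamma''=\gamma .
\end{equation}

The {\em Whitney spheres} are, up to unitary transformations and
reparametrizations, the immersions $\phi_c:\Sp^2\rightarrow\CP^2$ given by
\[
\phi_c(x_1,x_2,x_3)=[x_1,\,x_2,\,x_3\cosh c+i\sinh c],\qquad c\geq0 .
\]
The preimages of $[a]$ are the two poles. The map $\phi_0$ is the double covering
of the totally geodesic $\RP^2$, and for $c>0$ the poles are the only two points
with the same image. In the coordinates $x=(\cos\theta,\sin\theta,\sinh t)/\cosh t$,
the immersion $\phi_c$ is defined by the curves
\begin{equation}\label{whitney}
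\omega=(\cos\theta,\sin\theta),\qquad
\gamma=\cosh c\,\sinh t+i\sinh c\,\cosh t .
\end{equation}
By (\ref{curves}) and (\ref{ode}), it is Lagrangian and satisfies
$H+2X^\perp=0$. The converse is our next result.

\begin{proposition}
If a Lagrangian immersion $\phi$ satisfies $H+2X^\perp=0$ on $\Sigma^*$, then it
is either an embedding onto a totally geodesic $\RP^2$ or a Whitney sphere.
\end{proposition}

{\em Proof:\/}
We first work locally on $\Sigma^*$. For a horizontal lift, (\ref{angle}) reads
$4\,\Im(d\omega,\omega)=d\beta$, where $\beta$ is an argument of $D$. Multiplying
the lift by $e^{-i\beta/4}$ we achieve $(d\omega,\omega)=0$. The exterior
derivative of this equation says that $(d\omega(v_1),d\omega(v_2))$ is real for
all $v_1,v_2$. As $\phi$ is Lagrangian, (\ref{metric}) shows that
$d\gamma(v_1)\overline{d\gamma(v_2)}$ is real too.

At each point, $d\omega$ takes values in a complex line (the one orthogonal to
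$\omega$ and $a$), and so does $d\gamma$. Two vectors of a complex line with real
Hermitian product are linearly dependent over $\R$. Thus $d\omega$ and $d\gamma$
have real rank at most one. Since $\phi$ is an immersion, both have rank one and
their kernels are distinct. So there are local coordinates $(t,\theta)$ with
$\omega=\omega(\theta)$ and $\gamma=\gamma(t)$, and we can parametrize these
regular curves so that (\ref{curves}) holds.

Now (\ref{ode}) gives $\omega''=-\omega$ and $\gamma''=\gamma$. In a suitable
unitary basis of $a^\perp$ we have $\omega=(\cos\theta,\sin\theta)$. Also
$\gamma=pe^t+qe^{-t}$ for constants $p,q$, and $pq\neq0$ because
$-4\Re(p\bar q)=|\gamma'|^2-|\gamma|^2=1$. After a translation of $t$ we have
$|p|=|q|$, which means $\langle\gamma(0),\gamma'(0)\rangle=0$. Rotating the last
coordinate of $\C^3$, we get $\gamma'(0)=\cosh c$ and $\gamma(0)=i\sinh c$ with
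$c$ real. Replacing $\gamma(t)$ by $-\gamma(-t)$ if necessary, we get $c\geq0$.
We have arrived at (\ref{whitney}).

Hence $\phi$ maps a neighbourhood of each point of $\Sigma^*$ onto an open piece
of a surface $A(\phi_c(\Sp^2))-\{[a]\}$, where $A$ is unitary and fixes $[a]$.
These surfaces are connected, closed, real analytic submanifolds of
$\CP^2-\{[a]\}$, so two of them which share an open piece coincide. As $\Sigma^*$
is connected, we may assume that $\phi(\Sigma)\subset\phi_c(\Sp^2)$ for a
single $c$.

If $c=0$, then $\phi$ is a covering of $\RP^2$, so it is an embedding or it is
$\phi_0$. If $c>0$, then $F=\phi_c^{-1}\circ\phi$ is defined on $\Sigma^*$. It
maps a small punctured disc around a preimage of $[a]$ into small neighbourhoods
of the poles, and by connectedness into only one of them. So $F$ extends to a
local diffeomorphism $\Sigma\rightarrow\Sp^2$ with $\phi=\phi_c\circ F$. Being a
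covering of $\Sp^2$, it is a diffeomorphism.\hfill q.e.d.

\section{Lower bounds for $W^-$ and the equality cases}

From now on $\mu$ is the maximum multiplicity of $\phi$, and $[a]$ is a point
with $\mu$ preimages. Proposition 1 gives at once
\[
\int_\Sigma\left(|H|^2+2+2|C|\right)dA\geq4\pi\mu ,
\]
which contains all the inequalities below.

\begin{theorem}[Montiel--Urbano]
Every immersion $\phi:\Sigma\rightarrow\CP^2$ of a compact connected surface
satisfies
\[
\int_\Sigma\left(|H|^2+3+C^2\right)dA\geq4\pi\mu
\qquad\mbox{and}\qquad W^-(\phi)\geq2\pi\mu .
\]
In each of them, equality occurs exactly when $\phi(\Sigma)$ is a complex
projective line.
\end{theorem}

\begin{corollary}
If $\phi$ is minimal, then ${\rm Area}(\Sigma)\geq\pi\mu$, with equality exactly
for the complex projective lines.
\end{corollary}

{\em Proof of Theorem 1 and Corollary 1:\/}
Both inequalities follow from (\ref{main}) and
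\[
|H|^2+2\tau\leq|H|^2+2+2|C|\leq|H|^2+3+C^2\leq2\left(|H|^2+2\right).
\]
Equality in either of them forces $2\tau=2+2|C|=3+C^2$, that is, $|C|=1$ and
$\tau=2$. Then the tangent plane is $\C n$ at every point of $\Sigma^*$. So the
projection from $[a]$ onto $\CP^1$, whose fibres are the projective lines through
$[a]$, is constant on $\Sigma^*$. Hence $\phi$ maps $\Sigma$ into a line.

Conversely, an immersion of $\Sigma$ into a line is a covering of a sphere, and
so a diffeomorphism. It has $\mu=1$, $H=0$, $C^2=1$ and area $\pi$, which gives
both equalities. The corollary is the case $H=0$.\hfill q.e.d.

\begin{theorem}[Montiel--Urbano]
Every Lagrangian immersion $\phi:\Sigma\rightarrow\CP^2$ of a compact connected
surface satisfies
\[
W^-(\phi)\geq4\pi\mu .
\]
Equality occurs exactly when $\phi$ is an embedding onto a totally geodesic
$\RP^2$, in which case $W^-(\phi)=4\pi$, or a Whitney sphere, in which case
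$W^-(\phi)=8\pi$.
\end{theorem}

\begin{corollary}
If $\phi$ is minimal and Lagrangian, then ${\rm Area}(\Sigma)\geq2\pi\mu$, with
equality exactly when $\phi$ is totally geodesic.
\end{corollary}

{\em Proof of Theorem 2 and Corollary 2:\/}
As $C=0$, we have $\tau=1$, and (\ref{main}) becomes
\[
W^-(\phi)=4\pi\mu+\int_{\Sigma^*}|H+2X^\perp|^2\,dA .
\]
This proves the inequality, and Proposition 2 shows that equality can occur only
for the surfaces listed. Conversely, $\phi_c$ has $\mu=2$ and satisfies
$H+2X^\perp=0$, so $W^-(\phi_c)=8\pi$. The embedded $\RP^2$ has $\mu=1$ and half
the energy of $\phi_0$.

For the corollary it remains to see that $\phi_c$ is not minimal when $c>0$. The
function $u\circ\phi_c$ attains its maximum on the equator $t=0$. There $X$ is
normal, so $|H|=2|X|=2|\gamma(0)|=2\sinh c$.\hfill q.e.d.

\begin{remark}
{\rm Both theorems hold in $\CP^N$, $N\geq2$, if Lagrangian is understood as
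$C=0$. Section 2 is unchanged, except that $EE^*$ may also have the eigenvalue
$0$, so that we only have $\tau\leq1+|C|$. This is enough for Theorem 1 and for
the inequality of Theorem 2. Equality in the latter means $\tau=1$ and
$H+2X^\perp=0$, and we only have to show that the surface then lies in a $\CP^2$.

Let $z$ be a horizontal lift of unit length, and let $V$ be the complex span of
$z,dz(e_1),dz(e_2)$. The condition $\tau=1$ says that
$n=\lambda_1e_1+\lambda_2e_2$ with $\lambda_j\in\C$. So $a$, $X$ and $H$ lie in
$V$, and the component $B$ of $\sigma$ orthogonal to $V$ has trace zero.
Differentiating $a=(a,z)z+\sqrt s\,n$ gives
$\lambda_1B(\cdot,e_1)+\lambda_2B(\cdot,e_2)=0$, and therefore
$(\lambda_1^2+\lambda_2^2)B=0$.

The function $\kappa=|\lambda_1^2+\lambda_2^2|$ is well defined and continuous on
$\Sigma^*$. Where $\kappa>0$ we have $B=0$, so $V$ is locally constant. There the
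local part of the proof of Proposition 2 applies. It gives a tangent vector
$\partial_t\in\C n$, and so $\kappa=1$. Thus $\kappa$ takes only the values $0$
and $1$. Near a preimage of $[a]$ the direction of $X\in\C n$ becomes tangent, so
$\kappa\rightarrow1$. Hence $\kappa\equiv1$ and $V$ is constant, as required.}
\end{remark}

\begin{thebibliography}{WXZ}

\bibitem[CLU]{CLU} I. Castro, H. Li and F. Urbano, {\em Hamiltonian-minimal
Lagrangian submanifolds in complex space forms}, Pacific J. Math. {\bf 227}
(2006), 43--63.

\bibitem[CTU]{CTU} I. Castro, F. Torralbo and F. Urbano, {\em On Hamiltonian
stationary Lagrangian spheres in non-Einstein K\"ahler surfaces},
arXiv:0706.4390.

\bibitem[CU]{CU} I. Castro and F. Urbano, {\em Twistor holomorphic Lagrangian
surfaces in the complex projective and hyperbolic planes}, Ann. Global Anal.
Geom. {\bf 13} (1995), 59--67.

\bibitem[HL]{HL} R. Harvey and H. B. Lawson, {\em Calibrated geometries}, Acta
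Math. {\bf 148} (1982), 47--157.

\bibitem[LY]{LY} P. Li and S.-T. Yau, {\em A new conformal invariant and its
applications to the Willmore conjecture and the first eigenvalue of compact
surfaces}, Invent. Math. {\bf 69} (1982), 269--291.

\bibitem[MU]{MU} S. Montiel and F. Urbano, {\em A Willmore functional for compact
surfaces in the complex projective plane}, J. Reine Angew. Math. {\bf 546}
(2002), 139--154; arXiv:math/0002155.

\bibitem[S]{S} L. Simon, {\em Existence of surfaces minimizing the Willmore
functional}, Comm. Anal. Geom. {\bf 1} (1993), 281--326.

\bibitem[WXZ]{WXZ} P. Wang, Z. Xie and C. Zhao, {\em A proof of the Willmore-type
conjecture in $\C P^2$}, arXiv:2609.26721.

\end{thebibliography}

\end{document}
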